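\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SN}{\mathbb{S}^N}
\newcommand{\HR}{\mathring{H}^{\frac{s}{2}}(\mathbb{R}^{N})}
\newcommand{\HS}{H^{\frac{s}{2}}(\mathbb{S}^{N})}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title[A remainder term by averaging over rotations]{A remainder term in the
fractional Sobolev inequality by averaging over rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Frank and Weth that the deficit
in the fractional Sobolev inequality of any order $s\in(0,N)$ is comparable to
the squared distance to the set of optimizers. The proof consists in applying
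the Sobolev inequality on the sphere to the product of the given function with
a rotated optimizer and averaging over the rotation. It needs no compactness
argument, no symmetrization and no separate analysis near the optimizers, and
it gives an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $N\ge1$, $0<s<N$ and $q=\frac{2N}{N-s}$. We write $\HR$ for the completion
of the real-valued functions in $C_c^\infty(\R^N)$ in the norm
$\|u\|_{s/2}=\|(-\Delta)^{s/4}u\|_{L^2(\R^N)}$. The subject of this note is
the sharp Sobolev inequality
\begin{equation}
\label{eq:sobolev}
\|u\|_{s/2}^2\ge \cS\,\|u\|_{L^q(\R^N)}^2,\qquad
\cS=\frac{\Gamma(\frac{N+s}{2})}{\Gamma(\frac{N-s}{2})}\,|\SN|^{\frac sN},
\end{equation}
which Lieb \cite{L} proved in its dual form. He also showed that the nonzero
optimizers form the set
\[
\cM=\Bigl\{c\,U\bigl(\tfrac{\cdot-x_0}{\varepsilon}\bigr)\,:\,
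c\in\R\setminus\{0\},\ x_0\in\R^N,\ \varepsilon>0\Bigr\},\qquad
U(x)=(1+|x|^2)^{-\frac{N-s}{2}}.
\]
Answering a question of Brezis and Lieb \cite{BL}, Bianchi and Egnell
\cite{BE} proved for $s=2$ that the deficit in \eqref{eq:sobolev} controls the
square of $d(u,\cM)=\inf_{\varphi\in\cM}\|u-\varphi\|_{s/2}$. The other even
integers were treated in \cite{LW,BWW}, and the whole range $0<s<N$ by Chen,
Frank and Weth \cite{CFW}. Our aim is a simpler proof of their theorem, which
reads as follows.

\begin{theorem}
\label{thm:main}
There is $\alpha=\alpha(N,s)>0$ such that every $u\in\HR$ satisfies
\begin{equation}
\label{eq:main}
d^2(u,\cM)\ \ge\ \|u\|_{s/2}^2-\cS\,\|u\|_{L^q(\R^N)}^2\ \ge\
\alpha\,d^2(u,\cM).
\end{equation}
\end{theorem}

Let us describe the idea. We pass to the sphere $\SN$ and use a conformal map
to put the center of mass of $|u|^q$ at the origin. We then fix an optimizer
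$f$ at a small distance $t$ from the constant function $1$, apply the Sobolev
inequality to $u\cdot(f\circ R)$, and average over $R\in O(N+1)$. Let $D$ be
the squared distance from $u$ to the constants. On the side of the energy we
gain a multiple of $t^2D$, because the eigenvalues of the energy are
submultiplicative. On the side of the $L^q$-norm we lose at most a multiple of
$t^4D$, because of the center of mass condition. Both estimates hold for all
such $u$, whether close to $\cM$ or not, so one small value of $t$ proves the
theorem.

The earlier proofs of Theorem~\ref{thm:main} that we know of have two parts.
The first is an expansion of the deficit around a nearest optimizer, together
with a spectral gap for the Hessian. The second is a reduction to a
neighborhood of $\cM$. In \cite{CFW} this reduction comes from G\'erard's
profile decomposition; see \cite{F} for an exposition of the compactness
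approach. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} made both
parts constructive for $s=2$ by means of competing symmetries and continuous
symmetrization. Chen, Lu and Tang \cite{CLT1,CLT2,CLT3} obtained explicit
constants for general $s$, using in addition the duality with the
Hardy--Littlewood--Sobolev inequality. Neither of the two parts occurs below.
We use only \eqref{eq:sobolev}, its classical conformally invariant form on the
sphere, and Brouwer's theorem. Even the sharp value of $\cS$ and the
classification of optimizers come out of the argument, see
Remark~\ref{rem:lieb}.

The closest precursor of our method is the proof of the sharp
Hardy--Littlewood--Sobolev inequality by Frank and Lieb \cite{FL}, which in
turn builds on ideas of Hersch \cite{H} and of Chang and Yang. Frank and Lieb
normalize the center of mass of an optimizer $u$ and sum the second variations
in the directions $\xi_ju$. Our argument may be viewed as a version of theirs
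in which $u$ is arbitrary and the infinitesimal variation is replaced by
multiplication with an exact optimizer. Averages of Sobolev inequalities over
rotated multipliers also appear in the work of Frank, Jin, Wang and Xiong
\cite{FJWX} on first order inequalities with moment constraints, where
stability is an input. For $s=2$, our intermediate
Theorem~\ref{thm:sphere} follows from an inequality of Chang and Yang
\cite{CY}, whose sharp form was recently found by Wei, Yan and Ye \cite{WYY}.
A link between such constrained inequalities and the result of \cite{BE} was
pointed out by Dolbeault, Esteban and Loss \cite{DEL}. What we believe to be
new is the product inequality of Proposition~\ref{prop:product} and its use
for stability.

In Section~\ref{sec:preliminaries} we recall the standard transfer to the
sphere and reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:sphere}. The
latter is proved in Section~\ref{sec:proof}.
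Section~\ref{sec:constant}, which is not needed for Theorem~\ref{thm:main},
shows that one can take
\begin{equation}
\label{eq:alpha}
\alpha=\frac{s}{10368\,N^3q^4}.
\end{equation}
For fixed $s$ this is of order $N^{-3}$, whereas the optimal order, reached in
\cite{DEFFL,CLT2,CLT3}, is $N^{-1}$. We do not know whether some variant of
the present argument gives the optimal order.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $a=\frac{N-s}{2}$ and $b=\frac{N+s}{2}$. We denote by $d\xi$ and
$dR$ the invariant \emph{probability} measures on $\SN\subset\R^{N+1}$ and on
$O(N+1)$, and by $|\cdot|_r$ the norm of $L^r(\SN,d\xi)$. For each fixed
$\xi$, the point $R\xi$ is uniformly distributed, that is,
\begin{equation}
\label{eq:uniform}
\int F(R\xi)\,dR=\int F(\eta)\,d\eta\qquad\text{for }F\in L^1(\SN).
\end{equation}
Let $u=\sum_{k\ge0}u_k$ be the expansion of $u\in L^2(\SN)$ into spherical
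harmonics of degree $k$, and let $\bar u=u_0=\int u\,d\xi$. We put
\begin{equation}
\label{eq:energy}
E(u)=\sum_{k\ge0}\gamma_k\,|u_k|_2^2,\qquad
\gamma_0=1,\qquad \gamma_k=\prod_{j=0}^{k-1}\frac{b+j}{a+j}.
\end{equation}
The Sobolev space $\HS$ consists of the functions with $E(u)<\infty$.

We need two classical facts, for which we refer to \cite{L,B,M} or to the
lecture notes \cite{F}. The first concerns the stereographic projection. The
map
\[
(\cP u)(x)=\Bigl(\frac{2}{1+|x|^2}\Bigr)^{a}\,
u\Bigl(\frac{2x}{1+|x|^2},\frac{1-|x|^2}{1+|x|^2}\Bigr)
\]
is a bijection from $\HS$ onto $\HR$, and with
$\Lambda=|\SN|\,\Gamma(b)/\Gamma(a)$ one has
\[
\|\cP u\|_{s/2}^2=\Lambda\,E(u),\qquad
\cS\,\|\cP u\|_{L^q(\R^N)}^2=\Lambda\,|u|_q^2 .
\]
Thus \eqref{eq:sobolev} takes the form
\begin{equation}
\label{eq:sobolev-sphere}
|u|_q^2\le E(u)\qquad\text{for }u\in\HS .
\end{equation}
The second fact is conformal invariance. If $\tau$ is a M\"obius
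transformation of $\SN$ with Jacobian $J_\tau>0$, then
$u\mapsto J_\tau^{1/q}\,u\circ\tau$ preserves both $E$ and $|\cdot|_q$. The
set $\cM_*=\cP^{-1}\cM$ is the orbit of the nonzero constants under this group
action. Setting $d^2(u,\cM_*)=\inf_{\varphi\in\cM_*}E(u-\varphi)$, we see that
\eqref{eq:main} is equivalent to
\begin{equation}
\label{eq:main-sphere}
d^2(u,\cM_*)\ \ge\ E(u)-|u|_q^2\ \ge\ \alpha\,d^2(u,\cM_*)
\qquad\text{for }u\in\HS,
\end{equation}
and that each term here is conformally invariant.

We shall use the M\"obius transformations of $\SN$ given by
\[
\tau_\theta(\xi)=\theta+(1-|\theta|^2)\frac{\xi+\theta}{|\xi+\theta|^2},
\qquad
J_{\tau_\theta}(\xi)=\Bigl(\frac{1-|\theta|^2}{|\xi+\theta|^2}\Bigr)^N,
\qquad \theta\in\R^{N+1},\ |\theta|<1 .
\]
The choice $\theta=-re_1$ with $t=\frac{2r}{1+r^2}$ shows that, for $0<t<1$,
\begin{equation}
\label{eq:bubble}
f_t(\xi)=\Bigl(\frac{\sqrt{1-t^2}}{1-t\xi_1}\Bigr)^{a}
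=J_{\tau_\theta}(\xi)^{1/q}
\qquad\text{satisfies}\qquad E(f_t)=|f_t|_q=1 .
\end{equation}

Call $u$ \emph{balanced} if $\int\xi\,|u|^q\,d\xi=0$. The following
normalization is due to Hersch \cite{H}; we include the proof.

\begin{lemma}
\label{lem:hersch}
For each $u\in L^q(\SN)$ there is a M\"obius transformation $\tau$ such that
$J_\tau^{1/q}\,u\circ\tau$ is balanced.
\end{lemma}

\begin{proof}
We may assume $|u|_q=1$. Let $F(\theta)=\int\tau_\theta(\xi)|u(\xi)|^q\,d\xi$.
If $\theta\to\omega\in\SN$, then $\tau_\theta(\xi)\to\omega$ for all
$\xi\neq-\omega$. By dominated convergence, $F$ extends continuously to the
closed unit ball and is the identity on its boundary. By Brouwer's theorem,
$F(\theta)=0$ for some $|\theta|<1$. A change of variables shows that
$\tau=\tau_\theta^{-1}$ has the required property.
\end{proof}

For balanced functions we can compare $u$ directly with its mean.

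\begin{theorem}
\label{thm:sphere}
There is $\alpha=\alpha(N,s)>0$ such that every balanced $u\in\HS$ satisfies
\[
E(u)-|u|_q^2\ge\alpha\,E(u-\bar u).
\]
\end{theorem}

This implies \eqref{eq:main-sphere}, and hence Theorem~\ref{thm:main}. Indeed,
in the second inequality of \eqref{eq:main-sphere} we may assume by
Lemma~\ref{lem:hersch} that $u$ is balanced, and
$E(u-\bar u)\ge d^2(u,\cM_*)$ because all constants lie in the closure of
$\cM_*$. For the first inequality we need
$E(u-\varphi)\ge E(u)-|u|_q^2$ for every $\varphi\in\cM_*$. By conformal
invariance we may take $\varphi$ constant, and then
\[
E(u-\varphi)\ge E(u-\bar u)=E(u)-\bar u^2\ge E(u)-|u|_q^2 .
\]

\section{Proof of the inequality on the sphere}
\label{sec:proof}

We begin with a Sobolev inequality for products. The ratios
$\gamma_{j+1}/\gamma_j=\frac{b+j}{a+j}$ are greater than $1$ and strictly
decreasing in $j$. Hence $\gamma_k$ is increasing, and for $k,l\ge1$
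\begin{equation}
\label{eq:submult}
\frac{\gamma_{k+l}}{\gamma_k\gamma_l}
=\prod_{j=0}^{l-1}\frac{\gamma_{k+j+1}/\gamma_{k+j}}{\gamma_{j+1}/\gamma_j}
\le\frac{\gamma_2/\gamma_1}{\gamma_1/\gamma_0}=1-\kappa,
\qquad \kappa:=\frac{s}{b(a+1)}>0 .
\end{equation}

\begin{proposition}
\label{prop:product}
For all $u,f\in\HS$,
\begin{equation}
\label{eq:product}
\int\bigl|u\cdot(f\circ R)\bigr|_q^2\,dR\ \le\
E(u)E(f)-\kappa\,E(u-\bar u)\,E(f-\bar f).
\end{equation}
\end{proposition}

\begin{proof}
By density and Fatou's lemma we may assume that $u$ and $f$ are polynomials.
By \eqref{eq:sobolev-sphere}, the left side is at most
\[
Q(u,f):=\int E\bigl(u\cdot(f\circ R)\bigr)\,dR .
\]
Since $E$ and $dR$ are invariant under rotations, $Q$ is a rotation invariant
quadratic form in each of its two arguments separately. Spherical harmonics of
different degrees are orthogonal with respect to any such form. (The
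generators $\xi_i\partial_j-\xi_j\partial_i$ of rotations are skew-symmetric
for the form, so the sum of their squares, $\Delta_{\SN}$, is symmetric.)
Therefore $Q(u,f)=\sum_{k,l}Q(u_k,f_l)$.

The product $u_k\cdot(f_l\circ R)$ is a polynomial of degree at most $k+l$, so
it contains no spherical harmonics of higher degree. With \eqref{eq:uniform}
this gives
\[
Q(u_k,f_l)\le\gamma_{k+l}\iint u_k(\xi)^2f_l(R\xi)^2\,d\xi\,dR
=\gamma_{k+l}\,|u_k|_2^2\,|f_l|_2^2 .
\]
Now $\gamma_{k+l}=\gamma_k\gamma_l$ if $k=0$ or $l=0$, and
$\gamma_{k+l}\le(1-\kappa)\gamma_k\gamma_l$ otherwise, by \eqref{eq:submult}.
Summing over $k$ and $l$ yields \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $u$ be balanced; by homogeneity we may assume $|u|_q=1$. Let $f=f_t$ be as
in \eqref{eq:bubble}, and define $g$ by
\begin{equation}
\label{eq:g}
f^q=(1-t^2)^{\frac N2}(1-t\xi_1)^{-N}=1+Nt(1-t^2)^{\frac N2}\,\xi_1+g .
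\end{equation}
Since $\int f^q\,d\xi=1$, the function $g$ has mean zero. We set
\[
X(R)=\int|u(\xi)|^qf(R\xi)^q\,d\xi>0,
\]
so that $\int X\,dR=1$ by \eqref{eq:uniform}. By convexity,
$X^{2/q}=X\cdot X^{-s/N}\ge X\bigl(1-\frac sN(X-1)\bigr)$. We integrate this
and apply Proposition~\ref{prop:product} with $E(f)=1$ to obtain
\begin{equation}
\label{eq:sandwich}
1-\frac sN\int(X-1)^2\,dR\ \le\ \int X^{2/q}\,dR\ \le\
E(u)-\kappa\,E(f-\bar f)\,E(u-\bar u).
\end{equation}

It remains to bound the variance of $X$. As $u$ is balanced, the linear term
in \eqref{eq:g} does not contribute to $X$. As $g$ has mean zero, it follows
that
\[
X(R)-1=\int h(\xi)\,g(R\xi)\,d\xi\qquad\text{with}\quad h=|u|^q-|\bar u|^q .
\]
By the Cauchy--Schwarz inequality,
$(X-1)^2\le|h|_1\int|h(\xi)|\,g(R\xi)^2\,d\xi$. Moreover,
$|h|\le q\,(|u|^{q-1}+|\bar u|^{q-1})\,|u-\bar u|$ and $|\bar u|\le|u|_q=1$,
so H\"older's inequality gives $|h|_1\le2q\,|u-\bar u|_q$. Using
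\eqref{eq:uniform} and \eqref{eq:sobolev-sphere}, we get
\begin{equation}
\label{eq:variance}
\int(X-1)^2\,dR\le|h|_1^2\,|g|_2^2\le4q^2\,|g|_2^2\,E(u-\bar u).
\end{equation}
Together, \eqref{eq:sandwich} and \eqref{eq:variance} say that
\begin{equation}
\label{eq:final}
E(u)-1\ge\alpha_t\,E(u-\bar u),\qquad
\alpha_t:=\kappa\,E(f-\bar f)-\frac{4sq^2}{N}\,|g|_2^2 .
\end{equation}
The number $\alpha_t$ depends only on $N$, $s$ and $t$. As $t\to0$, we have
$f=1+at\xi_1+O(t^2)$ and $g=O(t^2)$ uniformly on $\SN$. Hence
\[
E(f-\bar f)\ge|f-\bar f|_2^2=\frac{a^2t^2}{N+1}+O(t^3)
\qquad\text{and}\qquad |g|_2^2=O(t^4).
\]
Thus $\alpha_t>0$ for small $t>0$, and the theorem is proved.
\end{proof}

\begin{remark}
\label{rem:lieb}
The classification of optimizers was not used, and it follows from
Theorem~\ref{thm:sphere} and Lemma~\ref{lem:hersch}. The sharp constant can be
recovered as well. Suppose we know only that the best constant $\mu$ in
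$\mu|u|_q^2\le E(u)$ is positive; testing with $u=1$ gives $\mu\le1$. Then
\eqref{eq:product} and \eqref{eq:variance} hold with a factor $\mu$ on their
left sides, and the proof above gives
\[
E(u)-\mu\ge\alpha_t\,E(u-\bar u)\qquad\text{for balanced $u$ with }|u|_q=1,
\]
with the same $\alpha_t$. By Lemma~\ref{lem:hersch} there is a sequence of
such functions with $E(u)\to\mu$. Along it $E(u-\bar u)\to0$, hence
$|u-\bar u|_q\to0$, $|\bar u|\to1$ and $E(u)\to1$. So $\mu=1$. Another way to
run the Frank--Lieb argument without first proving that a critical optimizer
exists was found by Hang and Wang \cite{HW}.
\end{remark}

\section{An explicit value of the constant}
\label{sec:constant}

To obtain \eqref{eq:alpha} we estimate the two terms of $\alpha_t$ in
\eqref{eq:final} for $0<t\le\frac1{4N}$. We use the moments
$\int\xi_1^2\,d\xi=\frac1{N+1}$ and $\int\xi_1^4\,d\xi=\frac{3}{(N+1)(N+3)}$.

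Regarded as a function of $\xi_1\in[-1,1]$, the optimizer $f$ has derivative
at least
\[
at\,(1-t^2)^{\frac a2}(1+t)^{-a-1}\ge at\,(1-t)^{a+1}
\ge at\,\bigl(1-(a+1)t\bigr)\ge\frac{at}{2}.
\]
Hence
$|f-\bar f|_2^2=\frac12\iint(f(\xi)-f(\eta))^2\,d\xi\,d\eta
\ge\frac{a^2t^2}{4(N+1)}$. Since $\gamma_1=b/a$, $a=N/q$ and
$N+q\le\frac32Nq$, we find
\[
\kappa\,E(f-\bar f)\ge\kappa\gamma_1|f-\bar f|_2^2
\ge\frac{s\,a\,t^2}{4(a+1)(N+1)}=\frac{s\,N\,t^2}{4(N+q)(N+1)}
\ge\frac{s\,t^2}{12Nq}.
\]

Next let $\rho=(1-t\xi_1)^{-N}-1-Nt\xi_1$. By \eqref{eq:g}, the function $g$
differs from $(1-t^2)^{N/2}\rho$ by a constant. Since $g$ has mean zero,
$|g|_2\le|\rho|_2$. Taylor's formula and
$(1-t)^{-N-2}\le(1-Nt)^{-3}\le(4/3)^3<\sqrt6$ give
$|\rho|\le\sqrt6\,\frac{N(N+1)}{2}\,t^2\xi_1^2$, and therefore
$|g|_2^2\le\frac92N^2t^4$. Altogether,
\[
\alpha_t\ge s\,t^2\Bigl(\frac{1}{12Nq}-18Nq^2t^2\Bigr).
\]
The choice $t^2=(432\,N^2q^3)^{-1}$ is admissible and yields \eqref{eq:alpha}.

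\end{document}
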